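\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The sharp range of homogeneous steady states]{The sharp range of homogeneous steady states for the generalized surface quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady states $\psi=r^{-\beta}w(\theta)$, $\omega=r^{-\beta-2s}g(\theta)$ of the gSQG equations for $0<s<1$. We prove that a regular steady state with $\omega\not\equiv0$ whose stream function vanishes on a ray exists if and only if $\beta<-2s$ or $\beta>\max\{0,1/2-s\}$. This closes the gap in a theorem of Abe, G\'omez-Serrano and Jeong and removes its symmetry assumption. For $0<s\le1/2$, which includes SQG, we show that non-radial regular steady states with $\omega\not\equiv 0$ exist for every $\beta$ except $-2s$ and $0$. For $-2s<\beta<0$ we also construct odd steady states with unbounded profile $g$. They belong to a unique family which converges to the Bahouri--Chemin patch as $\beta\to-2s$.
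\end{abstract}

\maketitle

\section{Introduction}

The generalized surface quasi-geostrophic (gSQG) equations
\[
\omega_t=\nabla^\perp\psi\cdot\nabla\omega,\qquad(-\Delta)^s\psi=\omega\quad\text{in }\R^2,\qquad0<s<1,
\]
contain the SQG equation \cite{CMT} at $s=1/2$ and reduce to the Euler equations at $s=1$. Their simplest self-similar solutions are the homogeneous steady states. The radial ones are the starting point for the spirals constructed in \cite{GGS}.

\subsection{Homogeneous solutions}
In polar coordinates, let $\psi=r^{-\beta}w(\theta)$ and $\omega=r^{-\beta-2s}g(\theta)$. Abe, G\'omez-Serrano and Jeong \cite{AGJ} reduced the stationary equations to the system
\begin{equation}\label{eq:H}
\beta wg'=(\beta+2s)gw',\qquad\cL w=g\qquad\text{on }\T=\R/2\pi\mathbb Z,
\end{equation}
where $\cL=\cL(s,\beta)$ is the Fourier multiplier with symbol $\mu_{|n|}$,
\begin{equation}\label{eq:mu}
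\mu_n=\mu_n(s,\beta)=4^sR\Big(\frac{n+\beta}2\Big)R\Big(\frac{n-\beta}2+1-s\Big),\qquad R(x)=\frac{\Gamma(x+s)}{\Gamma(x)}.
\end{equation}
As in \cite{AGJ}, $\cL w=g$ means that $\hat g_n=\mu_{|n|}\hat w_n$ if $-|n|-2s<\beta<|n|+2$, and that $\hat w_n=\hat g_n=0$ for the other $n$. For $-2s<\beta<2$ no mode is excluded, and this is the usual relation $(-\Delta)^s\psi=\omega$ away from the origin \cite[Lemma 2.1]{AGJ}. Throughout, we write
\[
\beta_*=\max\{0,1/2-s\},\qquad p=1+2s/\beta\quad(\beta\ne0).
\]

The main theorem of \cite{AGJ} concerns odd profiles. It gives existence for $\beta<-2s$ and for $\beta>\beta_*$. It gives non-existence for $-2s<\beta\le0$ in $C^1$, and for $\beta=-2s$ in $C^2$, apart from irrotational solutions. It leaves open the range $0<\beta\le1/2-s$, where $p$ is Sobolev critical or supercritical on $\T$, and it does not treat profiles without symmetry.

\begin{q}\label{q}
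For which $\beta$ does \eqref{eq:H} have a non-radial solution with $g\not\equiv0$? When can $w$ vanish?
\end{q}

\subsection{The statement of the main results}
We use one class of solutions for both existence and non-existence. It contains all $C^1$ solutions.

\begin{defn}
A real pair $(w,g)\in C(\T)^2$ with $\cL w=g$ is a \emph{regular solution} if, outside a finite set of isolated zeros of $w$, both functions are $C^1$ and satisfy the first equation of \eqref{eq:H}. It is \emph{rotational} if $g\not\equiv0$.
\end{defn}

\begin{thm}\label{t:A}
Let $0<s<1$ and $\beta\in\R$.

\noindent\textbf{(Non-existence)} Let $-2s\le\beta\le\beta_*$ and let $(w,g)$ be a regular solution. If $w$ has a zero, or if $\beta\in\{-2s,0\}$, then $g\equiv0$.

\noindent\textbf{(Existence)} Let $\beta<-2s$ or $\beta>\beta_*$. For every $m\in\mathbb N$ with $-m<\beta<m+2-2s$, there is an odd, $2\pi/m$-periodic, rotational regular solution.
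\end{thm}

In the first case \eqref{eq:mu} gives $w=0$, except for constants when $\beta=0$ and $C\sin(\theta-\theta_0)$ when $\beta=-1$. Odd profiles have zeros, so the theorem gives the exact range for odd solutions. The next result shows that the assumption of a zero cannot be dropped.

\begin{thm}\label{t:B}
Let $0<s\le1/2$, $-2s<\beta\le1/2-s$ and $\beta\ne0$. Then \eqref{eq:H} has a smooth non-constant solution with $w>0$ and $g=cw^p$, $c\neq0$. The same holds for $1/2<s<1$ and $\beta=1/2-s$.

Consequently, for $0<s\le1/2$, a non-radial rotational regular solution exists if and only if $\beta\notin\{-2s,0\}$.
\end{thm}

Continuity of $g$ cannot be dropped either. For $m\in\mathbb N$ set $I=(0,\pi/m)$, $d=|\sin m\theta|$, and
\[
\zeta=d^{-\beta}\quad(-1<\beta<0),\qquad\zeta=d\,\log^{\frac1{2s}}(e/d)\quad(\beta=-1),\qquad\zeta=d\quad(\beta<-1).
\]
We write $f\asymp h$ if $f/h$ lies between two positive constants. An odd function $g$ with $dg\in L^1$ is regarded as a principal value distribution.

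\begin{thm}\label{t:C}
Let $0<s<1$, $m\in\mathbb N$ and $-m<\beta<0$.
\begin{itemize}
\item[(i)] There is exactly one odd $2\pi/m$-periodic $w\in C(\T)$ with $w>0$ in $I$, $dw^p\in L^1(I)$ and $\cL w=g:=\sgn(w)|w|^p$. It is smooth in $I$, solves \eqref{eq:H} there, and $w\asymp\zeta$ in $I$.
\item[(ii)] If $\beta<1/2-s$, then $(\psi,\omega)$ is a weak solution in the whole plane, in the sense that
\[
\lim_{\varepsilon\to0}\int_{\{d>\varepsilon\}}\omega\,\nabla^\perp\psi\cdot\nabla\vartheta\,dx=0\qquad\text{for all }\vartheta\in C_c^\infty(\R^2).
\]
If $-2s<\beta<-s$, then moreover $\omega\nabla^\perp\psi\in L^1_{\rm loc}(\R^2)$.
\item[(iii)] Let $m>2s$. As $\beta\to-2s$ from either side, $\|g-\sgn\sin m\theta\|_{L^q}=O(|\beta+2s|)$ for every $q<\infty$, and $w$ converges uniformly to the profile with $\beta=-2s$.
\end{itemize}
\end{thm}

Thus Question \ref{q} is answered completely for $s\le1/2$, and for all $s$ among profiles with a zero. One case remains open: we do not decide whether non-radial, nowhere vanishing profiles exist when $s>1/2$, $-2s<\beta<0$ and $\beta\ne1/2-s$.

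\subsection{Earlier works in the three regimes}

\subsubsection{$\beta<-2s$ and $\beta>\beta_*$}
Existence in this range is the result of \cite{AGJ}. We include a proof under $m$-fold symmetry for the following reason. The high-frequency spaces of \cite[\S6]{AGJ} are not preserved by the nonlinearity when low modes are removed, so a critical point there solves a priori only a projected equation. Pascual-Caballo \cite{PC} proved existence and uniqueness for $(s,\beta)=(1/2,-2)$, and Theorem \ref{t:C}(i) extends this. See \cite{HQS} for related steady states of the generalized Constantin--Lax--Majda equation.

\subsubsection{$-2s\le\beta<0$}
Here $g$ in Theorem \ref{t:C} is unbounded if $\beta>-2s$. For $\beta=-2s$ and $m=2$ it is the Bahouri--Chemin patch \cite{BC}. For the Euler equations the profile solves an ODE; see \cite{LS} for the classification and \cite{EH,AGiJ} for singular profiles. The construction of singular gSQG profiles and the convergence to the patch were posed as problems in \cite[\S\S1.3.3--1.3.4]{AGJ}.

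\subsubsection{$0<\beta\le1/2-s$}
For the Lane--Emden equation in $\R^N$, the analogue of $\beta=1/2-s$ is the exponent $(N+1)/(N-3)$. From this exponent on, Bidaut-V\'eron, Ponce and V\'eron \cite{BPV} excluded positive homogeneous solutions in a half-space. In a range above it, Dancer, Guo and Wei \cite{DGW} found non-radial positive homogeneous solutions by ODE methods. The latter result suggested Theorem \ref{t:B}.

At $\beta=1/2-s$, $\cL$ is the conformal fractional Laplacian of the circle. Theorem \ref{t:A} therefore shows that the fractional Yamabe equation on $S^1$ has no bounded sign-changing solution. This contrasts with the two-dimensional result of \cite{CFG}.

\subsection{Ideas of the proof}
For non-existence with $\beta>0$, we test \eqref{eq:H} with $\cot(\theta/2)$, placing the pole at a zero of $w$. The resulting identity is diagonal in the tails of the Fourier series, and each of its terms has a sign. For $\beta\le0$ we use a maximum principle for $\cL(1-s,\beta+2s)$.

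For Theorem \ref{t:C}, we write $\cL^{-1}$ as a positive average of Poisson kernels. This allows the classical methods for singular \cite{CRT} and sublinear \cite{BO} equations.

For Theorem \ref{t:B}, we add a constant $\lambda$ to the equation and follow a global branch of monotone solutions. Differentiating the planar equation in $x_1$ shows that a certain Morse index cannot change while $\lambda\neq0$. A Liouville theorem then forces the branch to reach $\lambda=0$. The nodal domain argument in this step follows \cite{FL,FLS}; see also \cite{FW}. The Liouville theorem is a one-dimensional variant of that in \cite{DDW}, proved with test functions of the type used in \cite{CC}.

\subsection{Organization of the paper}
\S\ref{s:2} collects properties of $\cL$. \S\ref{s:3} proves non-existence. \S\ref{s:4} constructs the odd solutions, and \S\ref{s:5} the nowhere vanishing ones.

\section{The non-local operator on the torus}\label{s:2}

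We record estimates for the symbol, two maximum principles, and a formula for the inverse.

\subsection{The symbol}
On $(0,\infty)$ the function $\log R$ is increasing and concave, because the digamma function is. Also $R(x+1)=\frac{x+s}xR(x)$. Hence $\mu_n$ is positive and strictly increasing in $n$ in the range $-n<\beta<n+2-2s$. The expansion $R(x)=(x+\frac{s-1}2)^s(1+O(x^{-2}))$ gives
\begin{equation}\label{eq:asy}
\mu_n=n^{2s}(1+O(n^{-2})).
\end{equation}
By Stirling's series, $\cL$ is a classical elliptic pseudodifferential operator of order $2s$, up to finitely many modes. We use the standard local estimates \cite[Chapter 13]{Tay}. If $\cL w=g$, then on any open set
\begin{equation}\label{eq:reg}
g\in L^q_{\rm loc}\Rightarrow w\in H^{2s,q}_{\rm loc}\quad(1<q<\infty),\qquad g\in C^\alpha_{*,\rm loc}\Rightarrow w\in C^{\alpha+2s}_{*,\rm loc}\quad(\alpha\ge0).
\end{equation}
Here $C^\alpha_*$ is the H\"older--Zygmund space, and $L^\infty\subset C^0_*$. By iteration, a continuous $w$ is smooth wherever $g$ is a smooth function of $w$. Likewise, if $p>1$ and $g=c_\pm|w|^p$ on the two sides of a zero of $w$, then $w$ and $g$ are $C^1$ near that zero.

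\begin{lem}\label{l:sym}
Let $0<\beta\le1/2-s$. For $n\ge0$ set
\[
A_n=(n+1)\mu_{n+1}-n\mu_n,\qquad B_n=\frac{n+1}{\mu_{n+1}}-\frac n{\mu_n}.
\]
Then $A_n>0$, $B_n>0$ and $A_nB_n>4p/(p+1)^2$.
\end{lem}

\begin{proof}
The function $h(x)=R(x+\frac12)/R(x)$ is decreasing and larger than $1$. Put $x=(n+\beta)/2$ and $y=(n-\beta)/2+1-s$. The assumption on $\beta$ gives $y\ge x+\frac12$. Hence $\rho=\mu_{n+1}/\mu_n$ satisfies
\[
1<\rho=h(x)h(y)\le h(x)h(x+\tfrac12)=\frac{n+\beta+2s}{n+\beta}.
\]
In particular $A_n>0$. Since $2(\beta+s)\le1$, we have
\[
(n+\beta)(n+\beta+2s)>n^2+2(\beta+s)n\ge4(\beta+s)^2n(n+1).
\]
Therefore
\[
A_nB_n=1-n(n+1)\frac{(\rho-1)^2}\rho\ge1-\frac{4s^2n(n+1)}{(n+\beta)(n+\beta+2s)}>1-\frac{s^2}{(\beta+s)^2}=\frac{4p}{(p+1)^2}.\qedhere
\]
\end{proof}

\subsection{Maximum principles}
Let $-2s<\beta<2$, and let $z$ be bounded on $\T$ and smooth near $\theta_0$. With $\Psi=r^{-\beta}z$ and $x_0=e^{i\theta_0}$, the heat semigroup formula for $(-\Delta)^s$ reads
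\begin{equation}\label{eq:heat}
\cL z(\theta_0)=\frac1{|\Gamma(-s)|}\int_0^\infty(\Psi-e^{t\Delta}\Psi)(x_0)\,\frac{dt}{t^{1+s}}.
\end{equation}

\begin{lem}\label{l:max}
\textup{(i)} Let $0\le\beta\le2-2s$. If $h\in C(\T)$ and $\cL h=0$ in the open set $\{h\ne0\}$, then $h$ is constant.

\textup{(ii)} Let $-2s<\beta<2$. Let $z$ be bounded, odd, $2\pi/m$-periodic and non-negative in $I$. If $z$ is smooth near $\theta_0\in I$ and $z(\theta_0)=0$, then $\cL z(\theta_0)\le0$.
\end{lem}

\begin{proof}
(i) Suppose that $h$ is not constant. Up to a sign, it has a positive maximum at some $\theta_0$, and it is smooth near $\theta_0$ by \eqref{eq:reg}. Applying \eqref{eq:heat} to $h-h(\theta_0)$ gives $\cL h(\theta_0)>\mu_0h(\theta_0)\ge0$, a contradiction.

(ii) By the method of images, $e^{t\Delta}\Psi$ is the Dirichlet heat flow of $\Psi$ in the sector $\{\theta\in I\}$. It is therefore non-negative there, and \eqref{eq:heat} applies.
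\end{proof}

\subsection{The inverse operator}
For $x>0$ we have $1/R(x)=\Gamma(s)^{-1}\int_0^\infty e^{-xt}(1-e^{-t})^{s-1}dt$. Multiplying two such integrals, we obtain for $-n<\beta<n+2-2s$
\begin{equation}\label{eq:k}
\begin{gathered}
\frac1{\mu_n}=\int_0^\infty e^{-nt}k(t)\,dt,\\
k(t)=\frac{4^{1-s}}{\Gamma(s)^2}\int_0^te^{-\beta\tau-(2-2s-\beta)(t-\tau)}\big[(1-e^{-2\tau})(1-e^{-2(t-\tau)})\big]^{s-1}d\tau.
\end{gathered}
\end{equation}
The function $k$ is positive, and $k(t)\asymp t^{2s-1}$ on $(0,1]$. Since $e^{-|n|t}$ is the symbol of the Poisson kernel, $\cL^{-1}$ has a strictly positive kernel on $\T$ when $0<\beta<2-2s$.

Now let $-m<\beta<m+2-2s$. On odd $2\pi/m$-periodic functions, identified with functions on $I$, the inverse of $\cL$ is $\cG=\int_0^\infty k(t)P_t\,dt$. Here $P_t$ has the positive symmetric kernel
\[
P_t(\theta,\theta')=\frac m\pi\,\frac{\sinh(mt)\,d\,d'}{(\cosh mt-\cos m(\theta-\theta'))(\cosh mt-\cos m(\theta+\theta'))},\qquad d'=d(\theta').
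\]
By Fubini's theorem, $\cG f$ is defined and $\cL\cG f=f$ whenever $df\in L^1(I)$.

\begin{lem}\label{l:green}
If $f\ge0$, then $\cG f\ge c\,d\int_If(\theta')d'\,d\theta'$. If $h(\tau)=\tau^a\log^b(e/\tau)$ with $-2<a<1$, then
\[
\cG[h(d)]\asymp d^{2s}h(d)+d+d\int_d^1t^{2s-2}h(t)\,dt.
\]
For fixed $h$, the constants are locally uniform in $\beta$.
\end{lem}

\begin{proof}
For $t\ge1$ we have $P_t\asymp e^{-mt}dd'$. This gives the first claim and the term $d$. For $t\le1$,
\[
P_t\asymp\frac{t\,d\,d'}{(t^2+|\theta-\theta'|^2)(t+d+d'+|\theta-\theta'|)^2}.
\]
Let $t\le d$. The region $m|\theta-\theta'|\le d/2$ contributes $\asymp h(d)$ to $P_t[h(d)]$. Elsewhere $P_t\le Ctdd'/(d+d')^4$, which contributes at most $Cth(d)/d$. So $P_t[h(d)]\asymp h(d)$.

Let $d\le t\le1$. Then $P_t\le Ctdd'/(t+d')^4$, and the reverse inequality holds on the half of $I$ containing $\theta$. So $P_t[h(d)]\asymp d\,h(t)/t$. It remains to integrate against $k(t)\asymp t^{2s-1}$.
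\end{proof}

\section{Non-existence}\label{s:3}

We treat $\beta>0$ and $\beta\le0$ separately. In both cases we use the following consequence of \eqref{eq:H}: if $\beta\ne0$, then
\begin{equation}\label{eq:int}
g|w|^{-p}\text{ is constant on each component of }\{w\ne0\}.
\end{equation}

\subsection{The critical and supercritical range}
For $f\in C^1(\T)$ write $f_n^\sharp=\sum_{j>n}\hat f_j$.

\begin{lem}\label{l:cot}
Let $f,h\in C^1(\T)$ be real with $f(0)=h(0)=0$. Then
\begin{equation}\label{eq:cot1}
\frac1{4\pi}\int_\T\cot\frac\theta2\,(fh)'\,d\theta=2\operatorname{Re}\sum_{n\ge0}f^\sharp_n\overline{h^\sharp_n}.
\end{equation}
If $\hat h_n=\nu_{|n|}\hat f_n$ with $\nu_n\in\R$, and $n\nu_n|f_n^\sharp|^2\to0$ as $n\to\infty$, then
\begin{equation}\label{eq:cot2}
\frac1{4\pi}\int_\T\cot\frac\theta2\,fh'\,d\theta=\sum_{n\ge0}\big[(n+1)\nu_{n+1}-n\nu_n\big]|f^\sharp_n|^2.
\end{equation}
\end{lem}

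\begin{proof}
The bounded function $f/(e^{i\theta}-1)$ has Fourier coefficients $f_n^\sharp$, $n\in\mathbb Z$, and $f^\sharp_{-n-1}=-\overline{f^\sharp_n}$. After an integration by parts, the left side of \eqref{eq:cot1} is $\frac1{2\pi}\int fh\,|e^{i\theta}-1|^{-2}d\theta$. Parseval's identity gives \eqref{eq:cot1}.

Next, $\cot(\theta/2)f$ has coefficients $i(f^\sharp_{n-1}+f^\sharp_n)$, and $h'$ has coefficients $in\nu_{|n|}(f^\sharp_{n-1}-f^\sharp_n)$. We apply Parseval's identity and pair the modes $\pm n$. The left side of \eqref{eq:cot2} becomes $\sum_{n\ge1}n\nu_n(|f^\sharp_{n-1}|^2-|f^\sharp_n|^2)$. Summation by parts completes the proof.
\end{proof}

\begin{prop}\label{p:super}
Let $0<\beta\le1/2-s$. A regular solution for which $w$ has a zero vanishes identically.
\end{prop}

\begin{proof}
Suppose that $w\not\equiv0$. Since $p>1$, \eqref{eq:int} and the remarks after \eqref{eq:reg} show that $w,g\in C^1(\T)$. After a rotation, $0$ is an endpoint of a component of $\{w\ne0\}$. Then $w(0)=g(0)=0$ by \eqref{eq:int}.

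Since $g\in H^1$ and $w\in H^{1+2s}$, the Cauchy--Schwarz inequality gives $|g_n^\sharp|^2\le Cn^{-1}$ and $|w^\sharp_n|^2\le Cn^{-1-4s}$. So \eqref{eq:cot2} applies to $(w,g)$ with $\nu=\mu$, and to $(g,w)$ with $\nu=1/\mu$. Set
\[
a=\sum_{n\ge0}A_n|w_n^\sharp|^2,\qquad b=\sum_{n\ge0}B_n|g_n^\sharp|^2.
\]
Testing $wg'=pgw'$ with $\cot(\theta/2)$ gives $a=pb$. Identity \eqref{eq:cot1} gives $a+b=2\operatorname{Re}\sum_{n\ge0} w_n^\sharp\overline{g_n^\sharp}$. As $a=pb$, we also have $a+b=\frac{p+1}{2p}a+\frac{p+1}2b$. Thus
\[
\sum_{n\ge0}\Big(\frac{p+1}{2p}A_n|w_n^\sharp|^2+\frac{p+1}2B_n|g_n^\sharp|^2-2\operatorname{Re}w_n^\sharp\overline{g_n^\sharp}\Big)=0.
\]
By Lemma \ref{l:sym}, each summand is a positive definite form in $(w_n^\sharp,g_n^\sharp)$. Hence $w_n^\sharp=0$ for all $n\ge0$. So $w$ is constant, and therefore zero.
\end{proof}

\subsection{The range $-2s\le\beta\le0$}

\begin{proof}[Proof of Theorem \ref{t:A} (Non-existence)]
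By Proposition \ref{p:super} we may assume $-2s\le\beta\le0$. From \eqref{eq:mu} we get $\mu_n(1-s,\beta+2s)\,\mu_n(s,\beta)=n^2-\beta^2$. Hence
\[
\mathcal Mg=-(w''+\beta^2w),\qquad\mathcal M=\cL(1-s,\beta+2s).
\]
Since $0\le\beta+2s\le2-2(1-s)$, Lemma \ref{l:max}(i) applies to $\mathcal M$.

Let $-2s<\beta<0$, so that $p<0$. Each component of $\{w\ne0\}$ has an endpoint where $w=0$. As $g$ is bounded, the constants in \eqref{eq:int} vanish. Thus $w=0$, and so $\mathcal Mg=0$, in $\{g\ne0\}$. Hence $g$ is constant. A non-zero constant would force $w\equiv0$, so $g=0$.

Let $\beta=0$. The equation $gw'=0$ shows that $w$ is locally constant in $\{g\ne0\}$. Again $\mathcal Mg=0$ there, and $g$ is constant. Since $\mu_0=0$, we get $g=0$.

Let $\beta=-2s$. By \eqref{eq:int}, $g$ is constant near each isolated zero of $w$. So $g\in C^1(\T)$ and $wg'=0$. Then $\mathcal Mg'=0$ in $\{g'\ne0\}$, and $g'$ is constant. Hence $g$ is constant, and $g=0$ because $\hat g_0=0$.
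\end{proof}

\section{Existence of odd solutions}\label{s:4}

We solve $\cL w=\sgn(w)|w|^p$ among odd $2\pi/m$-periodic functions. This implies the first equation of \eqref{eq:H} wherever $w\neq0$ and $w$ is $C^1$.

\subsection{Sublinear and singular nonlinearities}
Let $-m<\beta<0$, so that $p<1$. Lemma \ref{l:green} gives
\begin{equation}\label{eq:bar}
\varphi:=\cG(\zeta^p)\asymp\zeta,\qquad\chi:=\cG(d^{-2s})\asymp1.
\end{equation}
Indeed, $\zeta^p=d^{-\beta-2s}$ for $\beta>-1$, $\zeta^p=d^{1-2s}\log^{\frac1{2s}-1}(e/d)$ for $\beta=-1$, and $\zeta^p=d^p$ with $p>1-2s$ for $\beta<-1$. Both $\varphi$ and $\chi$ are smooth in $I$.

\begin{lem}\label{l:comp}
Let $-2s<\beta<0$, and let $z\in C(\T)$ be odd and $2\pi/m$-periodic. If $z$ is smooth and $\cL z\le0$ in $I\cap\{z>0\}$, then $z\le0$ in $I$.
\end{lem}

\begin{proof}
Otherwise $z/\chi$ has a positive maximum $t$ at some $\theta_0\in I$. Lemma \ref{l:max}(ii) gives $\cL(t\chi-z)(\theta_0)\le0$. But this number is at least $t\,d(\theta_0)^{-2s}>0$.
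\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
\emph{Existence.} By \eqref{eq:bar} and $p<1$, there is $A\ge1$ with
\[
(A\varphi)^p\le A\zeta^p,\qquad(\varphi/A)^p\ge\zeta^p/A.
\]
For $w\in C(\bar I)$ let $\tilde w=\min\{\max\{w,\varphi/A\},A\varphi\}$. Then $\tilde w^p\le C\zeta^p$. The functions $\cG(\tilde w^p)$ are therefore bounded by $C\varphi$, and they are locally equicontinuous in $I$ by \eqref{eq:reg}. Hence $w\mapsto\cG(\tilde w^p)$ has relatively compact range in $C(\bar I)$. It is continuous by dominated convergence. Schauder's theorem gives a fixed point $w$.

We claim that $\varphi/A\le w\le A\varphi$. For $p\ge0$ this follows from the positivity of $\cG$. For $p<0$, we have $\cL(w-A\varphi)=(A\varphi)^p-A\zeta^p\le0$ in $\{w>A\varphi\}$. Lemma \ref{l:comp} gives $w\le A\varphi$, and the lower bound follows in the same way. Thus $w=\cG(w^p)\asymp\zeta$. Every solution is smooth in $I$ by \eqref{eq:reg}.

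\emph{Uniqueness.} Let $w_1,w_2$ be solutions. For $p<0$, apply Lemma \ref{l:comp} to $\pm(w_1-w_2)$. Let $0\le p<1$. By Lemma \ref{l:green}, for small $\varepsilon>0$ we have $\varepsilon d\le w_i$ and $\varepsilon d\le\cG((\varepsilon d)^p)$. The iterates of $\varepsilon d$ under $w\mapsto\cG(w^p)$ increase to a solution $w_0\le\min\{w_1,w_2\}$. Since $\cG$ is symmetric,
\[
0=\int_I(w_0^pw_i-w_0w_i^p)=\int_Iw_0^pw_i^p\big(w_i^{1-p}-w_0^{1-p}\big).
\]
Hence $w_1=w_0=w_2$. This proves (i).

\emph{Weak formulation.} In $\{d>0\}$ we have $\omega\nabla^\perp\psi=\nabla^\perp\Pi(\psi)$, where $\Pi(t)=|t|^{p+1}/(p+1)$, or $\Pi(t)=\log|t|$ if $p=-1$. In $\{d>\varepsilon\}$ this field is integrable near the origin because $\beta<1/2-s$. Integration by parts turns the integral in (ii) into a sum of terms $\pm\int_0^\infty\Pi(\psi)\partial_r\vartheta\,dr$ over the rays where $d=\varepsilon$.

The two rays next to a zero of $w$ have opposite orientations and carry the same values of $\Pi(\psi)$. The values of $\partial_r\vartheta$ on them differ by $O(\varepsilon)$. By (i), the sum is $O(\varepsilon|\log\varepsilon|+\varepsilon^{1-2\beta-2s})$, which tends to zero.

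Next let $-2s<\beta<-s$, so that $-1<p<0$. For $0<\tau<\pi/(2m)$, the function $z(\theta)=w(\theta)-w(2\tau-\theta)$ is odd about $\tau$. At points of $(\tau-\pi/m,\tau)$ where $z>0$, the numbers $w(\theta)$ and $w(2\tau-\theta)$ are non-zero and have the same sign. So $\cL z\le0$ there, and a translate of Lemma \ref{l:comp} gives $z\le0$ on this interval. Thus $w$ is non-decreasing on the first half of $I$. By uniqueness it is symmetric about the midpoint. Hence $gw'=\Pi(w)'\in L^1(\T)$, and (ii) follows.

\emph{The limit $\beta\to-2s$.} Here $|p|\asymp|\beta+2s|$, and we may assume $|p|\le s$. Let $\Lambda\ge1$ be the least number with $d/\Lambda\le w\le\Lambda$ in $I$. Then $(d/\Lambda)^{|p|}\le w^p\le(\Lambda/d)^{|p|}$. Lemma \ref{l:green} gives $\cG(d^{-s})\le C$ and $\cG(d)\ge cd$, uniformly for $\beta$ near $-2s$. Hence $\Lambda\le C\Lambda^{|p|}$, and $\Lambda$ is bounded. It follows that
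\[
|g-1|\le|p|\,(C/d)^{|p|}\log(C/d)\quad\text{in }I.
\]
This gives the $L^q$ estimate and $\|\cG(g-1)\|_\infty\to0$. Finally, $\cG1$ converges uniformly by \eqref{eq:k} and dominated convergence.
\end{proof}

\subsection{Superlinear nonlinearities}

\begin{proof}[Proof of Theorem \ref{t:A} (Existence)]
For $\beta<-2s$ we have $0<p<1$, and the solution of Theorem \ref{t:C} is regular.

Let $\beta>\beta_*$. Then $p>1$ and $1/(p+1)>1/2-s$, so $H^s(\T)$ embeds compactly into $L^{p+1}$. On odd $2\pi/m$-periodic functions, $\langle\cL w,w\rangle\asymp\|w\|_{H^s}^2$. Hence this form has a minimizer in that class under the constraint $\|w\|_{L^{p+1}}=1$. Since $|w|^{p-1}w$ has the same symmetries as $w$, a multiple of the minimizer solves $\cL w=|w|^{p-1}w$ on $\T$.

If $w\in L^q$ with $q\ge p+1$, then $w\in H^{2s,q/p}$ by \eqref{eq:reg}. By the Sobolev embedding, $1/q$ can then be lowered by any amount less than
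\[
2s-\frac{p-1}{p+1}=2s-\frac s{\beta+s}>0.
\]
After finitely many steps $w$ is bounded. Then \eqref{eq:reg} gives $w,g\in C^1(\T)$.
\end{proof}

\section{Existence of nowhere vanishing solutions}\label{s:5}

Until the final proof we assume $0<s\le1/2$, $-2s<\beta<1/2-s$ and $\beta\ne0$. We construct a branch of solutions of a perturbed equation, and we show that it meets the unperturbed one.

\subsection{The global branch}
Let $\sigma=\sgn\beta$. Then $\mu_0$ and $p$ have sign $\sigma$, and $\mu_n>0$ for $n\ge1$. For $v\ge0$ set $F(v)=(1-\sigma v)_+^p$. This is a convex, non-increasing $C^1$ function with values in $[0,1]$, and $F'(0)=-|p|$.

Let $E$ be the space of continuous, even, $\pi$-periodic functions vanishing at $0$. Let $\mathcal C\subset E$ be the cone of those that are non-decreasing on $[0,\pi/2]$. Let $\cG_0$ be the multiplier equal to $1/\mu_{|n|}$ for $n\ne0$ and to $0$ for $n=0$, and set $Th=\cG_0h-(\cG_0h)(0)$. The operator $T$ is compact on $E$. It preserves $\mathcal C$, because $(Th)'=\cG h'$ with $m=2$ for smooth $h$. Its eigenfunctions are $1-\cos2j\theta$, with eigenvalues $1/\mu_{2j}$, and only the first lies in $\mathcal C$. Consider
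\begin{equation}\label{eq:fix}
v=\kappa\,T(1-F(v)),\qquad\kappa\ge0,\quad v\in\mathcal C.
\end{equation}

We use Dancer's theorem \cite[Theorem 2]{Dan} in the following form. Let $\mathcal C$ be a closed cone with $\mathcal C-\mathcal C$ dense. Let $N:\mathcal C\to\mathcal C$ be completely continuous with $N(v)=Bv+o(\|v\|)$, where $B$ is compact and linear with spectral radius $\rho>0$. Consider the solutions of $v=\kappa N(v)$ with $v\ne0$, together with the points $(\kappa,0)$ for which $\kappa B$ fixes a non-zero element of $\mathcal C$. Then the component of this set containing $(1/\rho,0)$ is unbounded.

Here $B=|p|T$. We obtain an unbounded connected set $\Sigma$ of solutions of \eqref{eq:fix}, whose only point with $v=0$ is $(\kappa_0,0)$, where $\kappa_0=\mu_2/|p|$. Since $\|v\|_\infty\le C\kappa$, the parameter $\kappa$ is unbounded on $\Sigma$. For $(\kappa,v)\in\Sigma$, the function $w=1-\sigma v$ lies in $C_*^{1+2s}$ and solves
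\begin{equation}\label{eq:lam}
\cL w=\sigma(\kappa w_+^p-\lambda),\qquad\lambda=\frac1{2\pi}\int_\T(\kappa w_+^p-|\mu_0|w)\,d\theta.
\end{equation}
By \eqref{eq:mu}, $\mu_2=p\mu_0\frac{2-\beta}{2-\beta-2s}$. Hence $\lambda>0$ at $(\kappa_0,0)$.

\subsection{The second eigenvalue}
Set $\beta'=\beta+1\in(0,2-2s)$, $\cL'=\cL(s,\beta')$, and $D_\beta w=\beta w\cos\theta+w'\sin\theta$. Then $\partial_1(r^{-\beta}w)=-r^{-\beta'}D_\beta w$, and $\cL'D_\beta=D_{\beta+2s}\cL$. The last identity is equivalent to the relations
\begin{equation}\label{eq:rec}
(\beta\pm n)\,\mu_{n\pm1}(s,\beta')=(\beta+2s\pm n)\,\mu_n(s,\beta),
\end{equation}
which follow from the recursion for $R$. Applying it to \eqref{eq:lam}, we find
\begin{equation}\label{eq:diff}
(\cL'-V)D_\beta w=-\sigma\lambda(\beta+2s)\cos\theta,\qquad V=-\kappa F'(v).
\end{equation}
The potential $V$ is continuous, even, $\pi$-periodic and non-increasing on $[0,\pi/2]$. It is non-constant if $v\ne0$.

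Let $Y$ be the closed span in $H^s(\T)$ of the functions $\cos n\theta$ with $n$ odd. Let $e_2$ be the second eigenvalue of $\cL'-V$ on $Y$. It is continuous on $\Sigma$. At $(\kappa_0,0)$ it equals $\mu_3(s,\beta')-\mu_2$, which is positive by \eqref{eq:rec}.

\begin{prop}\label{p:eig}
If $(\kappa,v)\in\Sigma$, $v\ne0$ and $\lambda\ne0$, then $e_2\ne0$.
\end{prop}

\begin{proof}
Suppose that $e_2=0$, and let $\phi\in Y$ be an eigenfunction. It is continuous by \eqref{eq:reg}. Pairing \eqref{eq:diff} with $\phi$ gives
\begin{equation}\label{eq:orth}
\int_0^{\pi/2}\phi\cos\theta\,d\theta=0.
\end{equation}

\emph{Step 1: nodal domains.} Let $S=\{(x,y)\in\R^2\times(0,\infty):|x|^2+y^2=1\}$. The Caffarelli--Silvestre extension \cite{CS} of $r^{-\beta'}\phi$ is homogeneous. Its restriction $\Phi$ to $S$ is real analytic, and continuous up to the equator $\T$. The extension theorem, written in spherical coordinates, states that
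\[
\mathcal E(\Phi,\Theta):=\int_Sy^{1-2s}\big(\nabla\Phi\cdot\nabla\Theta+\beta'(2-2s-\beta')\Phi\Theta\big)=c_s\langle\cL'\phi,\Theta|_\T\rangle
\]
for all $\Theta\in H^1(S,y^{1-2s})$. The same holds for any datum in $H^s(\T)$. As $\mathcal E$ is positive definite, the extension is the unique minimizer of $\mathcal E$ with the given trace.

We claim that $\Phi$ has at most two nodal domains in the octant $O=S\cap\{0<\theta<\pi/2\}$. Suppose that there are three. For $i=1,2$, let $\Phi_i$ equal $\Phi$ on the $i$-th domain and on its reflections in the coordinate planes, and zero elsewhere. Choose a non-trivial combination $\Phi^*$ of $\Phi_1,\Phi_2$ whose trace $\phi^*\in Y$ is orthogonal to a first eigenfunction. Testing with $\Phi_1,\Phi_2$ and using $e_2=0$, we get
\[
\mathcal E(\Phi^*,\Phi^*)=c_s\int_\T V(\phi^*)^2\le c_s\langle\cL'\phi^*,\phi^*\rangle.
\]
So $\Phi^*$ is the extension of $\phi^*$, and it is analytic. It vanishes on the third domain, which is a contradiction.

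\emph{Step 2: sign changes.} The extension commutes with rotations, so \eqref{eq:orth} holds for $\Phi$ on every circle of latitude. By analyticity, $\Phi$ takes both signs in $O$ arbitrarily near the pole. Thus $O\cap\{\Phi>0\}$ and $O\cap\{\Phi<0\}$ are connected, and both have the pole in their closure.

Suppose that $\phi$ has alternating signs at points $0<\theta_1<\theta_2<\theta_3<\pi/2$. Join $\theta_1$ to $\theta_3$ by a simple arc in their common nodal domain. This arc separates $\theta_2$ from the pole in $\bar O$, so it disconnects the other nodal domain. This is impossible. By \eqref{eq:orth}, $\phi$ therefore changes sign exactly once in $(0,\pi/2)$, say at $\theta_*$.

\emph{Step 3.} Since $\cos\theta$ is an eigenfunction of $\cL'$ and $\cL'\phi=V\phi$, \eqref{eq:orth} gives
\[
\int_0^{\pi/2}(V-V(\theta_*))\,\phi\cos\theta\,d\theta=0.
\]
The integrand has one sign, so $V\phi=V(\theta_*)\phi$. Then $\phi$ is an eigenfunction of $\cL'$, hence a multiple of some $\cos n\theta$. It follows that $V$ is constant, a contradiction.
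\end{proof}

\subsection{The a priori bound}

\begin{prop}\label{p:bound}
The parameter $\kappa$ is bounded on $\Sigma\cap\{e_2\ge0\}$.
\end{prop}

\begin{proof}
Suppose that $(\kappa_j,v_j)$ is a sequence in this set with $\kappa_j\to\infty$.

\emph{Step 1: the limit problem.} Set $\delta_j=\kappa_j^{-1/(2s)}$ and $u_j(x)=v_j(\delta_jx)$. Since $\cG_0$ maps $L^\infty$ to $C_*^{2s}$, the second differences of $u_j$ with step $h$ are bounded by $C|h|^{2s}$. As $u_j$ is even and $u_j(0)=0$, we get $0\le u_j\le C|x|^{2s}$. A subsequence converges locally uniformly to an even function $u$, which is non-decreasing on $(0,\infty)$ and satisfies $0\le u\le C|x|^{2s}$.

By \eqref{eq:asy}, the functions $\kappa_j^{-1}(-\partial_\theta^2)^sv_j+F(v_j)$ are bounded in $H^2(\T)\subset C^1(\T)$. We rescale, differentiate and pass to the limit in distributions. This gives $(-\partial_x^2)^su'=-F(u)'$. By local regularity, $\xi=u'$ is continuous and lies in $H^s_{\rm loc}(\R)$, and
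\begin{equation}\label{eq:xi}
(-\partial_x^2)^s\xi=W\xi,\qquad W=|p|(1-\sigma u)_+^{2s/\beta}.
\end{equation}

Let $Q(\phi)=\|(-\partial_x^2)^{s/2}\phi\|_{L^2}^2-\int W\phi^2$. For even $\phi\in C_c^\infty(\R)$ and large $j$, the function $\phi(\theta/\delta_j)-\phi((\theta-\pi)/\delta_j)$ lies in $Y$. By \eqref{eq:asy}, the quadratic form of $\cL'-V_j$ at this function, multiplied by $\delta_j^{2s-1}$, tends to $2Q(\phi)$. Since $e_2\ge0$, $Q$ is not negative definite on any two-dimensional space of even test functions. This has two consequences.

First, $W$ is non-increasing in $|x|$. Dilating a fixed two-dimensional space of test functions therefore gives
\begin{equation}\label{eq:W}
W(x)\le C|x|^{-2s}.
\end{equation}
Second, for all even $\phi\in H^s(\R)$ with compact support,
\begin{equation}\label{eq:Q}
Q(\phi)\ge-C\Big(\int|\phi|(1+|x|)^{-1-2s}dx\Big)^2.
\end{equation}
Indeed, there is nothing to prove unless $Q(\phi_0)<0$ for some even test function $\phi_0$. In that case $Q(\phi)\ge Q(\phi,\phi_0)^2/Q(\phi_0)$, and $|((-\partial_x^2)^s-W)\phi_0|\le C(1+|x|)^{-1-2s}$.

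\emph{Step 2: a growth estimate.} Let $\eta$ be Lipschitz with compact support in $(0,\infty)$, and let $\phi(x)=\xi(|x|)\eta(|x|)$. Testing \eqref{eq:xi} with $\xi(x)\eta(|x|)^2$ and using that $\xi$ is odd, we obtain
\begin{equation}\label{eq:gs}
Q(\phi)=c\int_0^\infty\!\!\int_0^\infty\xi(x)\xi(y)\Big[\frac{(\eta(x)-\eta(y))^2}{|x-y|^{1+2s}}-\frac{(\eta(x)+\eta(y))^2}{(x+y)^{1+2s}}\Big]dx\,dy
\end{equation}
with $c>0$. For $L\ge2$, we now take $\eta=\min\{x/L,1,2L/x\}$. This function satisfies $|\log\frac{\eta(x)}{\eta(y)}|\le|\log\frac xy|$. Since $1+2s\le2$, it follows that
\[
\Big(\frac{\eta(x)-\eta(y)}{\eta(x)+\eta(y)}\Big)^2\le\Big(\frac{x-y}{x+y}\Big)^2\le\Big|\frac{x-y}{x+y}\Big|^{1+2s}.
\]
So the bracket in \eqref{eq:gs} is non-positive. On $[L,2L]^2$ it is at most $-cL^{-1-2s}$.

This $\eta$ is not compactly supported, so we apply \eqref{eq:Q} and \eqref{eq:gs} to $(\eta-\varepsilon)_+$ and let $\varepsilon\to0$. Both terms of the integrand are dominated by $\xi(x)\xi(y)(\eta(x)+\eta(y))^2(x+y)^{-1-2s}$. This is integrable, because $u\le C|x|^{2s}$ implies $\int_0^\infty\xi(y)(x+y)^{-1-2s}dy\le C/x$. The same bound on $u$ gives $\int_0^\infty\xi\eta(1+x)^{-1-2s}dx\le CL^{-1}\log L$. We conclude that
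\begin{equation}\label{eq:osc}
u(2L)-u(L)\le CL^{s-1/2}\log L.
\end{equation}

\emph{Step 3: the contradiction.} Let $\beta<0$. Then \eqref{eq:osc} gives $u(x)\le C\log^2x$ for large $x$. But \eqref{eq:W} gives $1+u(x)\ge cx^{|\beta|}$, a contradiction.

Let $\beta>0$, so that $s<1/2$. The condition $\beta<1/2-s$ is equivalent to $1/(p+1)<1/2-s$. Fix $\gamma$ strictly between these two numbers. By \eqref{eq:osc}, $u(\infty)$ is finite, and $U=u(\infty)-u$ satisfies $0\le U\le C(1+|x|)^{-\gamma}$. By \eqref{eq:W}, $\ell=u(\infty)-1\ge0$.

Set $f=F(u)=(U-\ell)_+^p$. Since $\gamma p>2s$, the Riesz potential $(-\partial_x^2)^{-s}f=c|x|^{2s-1}*f$ is bounded and tends to zero at infinity. By \eqref{eq:xi}, its difference with $U$ has Fourier transform supported at the origin. So the potential equals $U$.

Let $J(t)=\int f(x)U(x/t)\,dx$. As $\gamma(p+1)>1$, the function $J$ is finite. It is differentiable with $J'(t)=-\int f(ty)\,y\,U'(y)\,dy$, since this integral converges locally uniformly in $t>0$ by \eqref{eq:osc}. The Riesz representation of $U$ gives $J(t)=t^{1-2s}J(1/t)$. Therefore
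\[
\Big(\frac12-s\Big)J(1)=J'(1)=\frac1{p+1}\int(U-\ell)_+^{p+1}dx\le\frac{J(1)}{p+1}.
\]
Since $f(0)=1$, we have $J(1)>0$. This contradicts $1/(p+1)<1/2-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
First let $\beta<1/2-s$. Suppose that $\lambda\ne0$ everywhere on $\Sigma$. By Proposition \ref{p:eig} and connectedness, $e_2>0$ on $\Sigma$. Proposition \ref{p:bound} then shows that $\kappa$ is bounded on $\Sigma$, which is false. Hence $\lambda=0$ at some point of $\Sigma$. This point is not $(\kappa_0,0)$, so $w$ is non-constant, and $\cL w=\sigma\kappa w_+^p$. If $\beta<0$, then $w\ge1$. If $\beta>0$, then $w>0$ because $\cL^{-1}$ has a positive kernel. In both cases $w$ is smooth by \eqref{eq:reg}.

Next let $\beta=1/2-s$ with $s\ne1/2$. The duplication formula gives $\mu_n=\Gamma(n+1-\beta)/\Gamma(n+\beta)$. For $0<b<1$ and $n\ge0$, the $n$-th Fourier coefficient of $|1-be^{i\theta}|^{-2a}$ is
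\[
\frac{(a)_n}{n!}\,b^n\,{}_2F_1(a,a+n;n+1;b^2).
\]
Euler's transformation of ${}_2F_1$ relates the cases $a=\beta$ and $a=1-\beta=\beta+2s$. It gives the familiar conformal family
\[
\cL\,|1-be^{i\theta}|^{-2\beta}=\mu_0(1-b^2)^{2s}\,|1-be^{i\theta}|^{-2\beta p},\qquad\mu_0\ne0.
\]
The last assertion of the theorem now follows from Theorem \ref{t:A}.
\end{proof}

\end{document}
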